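\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\id}{{\rm id}}
\newcommand{\HH}{\mathcal{H}_{\rm sm}(1,r,d)}

\begin{document}

\title[Abelian covers of the projective line]{The Chow ring of the stack of abelian covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and explicit relations for the integral Chow ring of the stack of covers of the projective line under any finite diagonalizable group, with arbitrary ramification and over an arbitrary field. This includes all tame abelian covers.
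\end{abstract}

\maketitle

\section{Introduction}

Equivariant intersection theory \cite{EG} attaches an integral Chow ring to every smooth quotient stack, but this ring is known for few infinite families of moduli stacks of curves. One such family is formed by the stacks $\HH$ of uniform cyclic covers $y^r=f(x)$, with $\deg f=N=rd$, introduced by Arsie and Vistoli \cite{AV}. Building on work of Vistoli \cite{Vis} and Edidin--Fulghesu \cite{EF}, Fulghesu and Viviani \cite[Thms. 4.2, 5.9]{FV} gave a presentation of $A^*(\HH)$ in characteristic zero or greater than $N$. For even $d$, Pirisi found a gap in their argument, and Di Lorenzo \cite{DL} gave a new proof in the hyperelliptic case. Later computations concern double covers with marked branch points (Edidin--Hu \cite{EH}), or with a branch divisor split into two parts of even degree (Cela--Landi \cite{CL1,CL3}).

In this paper we remove three hypotheses of \cite{FV}: the group need not be cyclic, the ramification need not be uniform, and the base field is arbitrary. We replace the integer $r$ by an $m\times m$ integer matrix $r=(r_{ij})$ with $\det r\ne0$, and $d$ by a vector in $\Z^m$ such that $n=rd$ has positive entries. The stack $\H(r,d)$ parametrizes smooth conics with line bundles $\L_j$ of degree $d_j$ and sections $f_i$ of $\bigotimes_j\L_j^{r_{ij}}$, whose zeros are simple and distinct. These are the building data of a cover under a group of order $|\det r|$, and every tame abelian cover of $\P^1$ arises in this way (see Section \ref{notations}). For $m=1$ we get $\HH$.

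We call $d$ \emph{even} if all its entries are even. Otherwise we call it \emph{odd}, and we number the $\L_j$ so that $d_1$ is odd. In characteristic $p>0$, given a class $\delta$ of degree two, we put
\begin{equation}\label{phi}
\varphi_{i,s}=\frac{n_i!}{p^s\,s!\,(n_i-ps)!}\;\delta^{(p-1)s/2}
\qquad\text{for } 1\le s\le n_i/p \text{ with } (p-1)s \text{ even}.
\end{equation}
In characteristic zero there are no classes $\varphi_{i,s}$.

\begin{theorem}\label{main}
Let $k$ be any field, of characteristic $p\ge0$. Write $t_i=\sum_j r_{ij}u_j$. In the relations below, $i$ and $j$ range over $1,\dots,m$, with $j\neq i$.
\begin{enumerate}
\item Let $d$ be odd, and put $u_1=-\frac{d_1-1}{2}c_1$ and $\delta=c_1^2-4c_2$. Then $A^*(\H(r,d))$ is the quotient of $\Z[c_1,c_2,u_2,\dots,u_m]$ by the $\varphi_{i,s}$ and
\begin{align*}
&(n_i-1)(2t_i+n_ic_1), && t_i(t_i+c_1)-n_i(n_i-2)c_2,\\
&n_it_j+n_jt_i+n_in_jc_1, && t_it_j-n_in_jc_2 .
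\end{align*}
If $p=2$, the first of these four relations must be divided by $2$.
\item Let $d$ be even and $p\ne2$. Put $a_i=n_i/2$, $\delta=-c_2$ and
$$q_i=t_i^2-a_i(a_i-1)c_2,\qquad q_{ij}=t_it_j-a_ia_jc_2,\qquad \theta(t)=t^3+c_2t+c_3 .$$
Then $A^*(\H(r,d))$ is the quotient of $\Z[u_1,\dots,u_m,c_2,c_3]$ by $2c_3$, the $\varphi_{i,s}$,
\begin{align*}
&2(n_i-1)t_i, && 2q_i, && (n_i-1)\,t_i\,\theta(t_i),\\
&n_it_j+n_jt_i, && q_{ij}+a_jq_i+a_iq_j, && t_iq_j+t_jq_i+a_ia_jc_3,
\end{align*}
and $\theta(t_i)$ for those $i$ with $n_i=2$.
\item Let $d$ be even and $p=2$. With the notation of {\rm (2)},
$$A^*(\H(r,d))=\frac{\Z[u_1,\dots,u_m,c_2]}{\langle (n_i-1)t_i,\ q_i,\ a_it_j+a_jt_i,\ q_{ij},\ \varphi_{i,s}\rangle}.$$
\end{enumerate}
\end{theorem}

The generators are Chern classes of natural vector bundles, described in Section \ref{notations}. The $u_j$ have degree one and $c_j$ has degree $j$.

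The proof starts on the universal conic over $\H(r,d)$, whose Chow ring is equivariant for a torus, as in \cite{EF}. We cover the discriminant by loci of forms with a repeated factor, following \cite{Vis}. These loci do not suffice in small characteristic, as an example of Tarini shows \cite[Ex. 1.1]{CL1}, so we add the forms with an inseparable factor. We first discard the forms that are singular at the marked point of the conic. After this step each locus contributes a single class, which is determined by $m+1$ explicit integers (Lemma \ref{classes}). Then there are two cases.
\begin{enumerate}
\item If $d$ is odd, the conic is a projective bundle and the result follows at once (Section \ref{odd}).
\item If $d$ is even, the prime $2$ needs a separate argument (Section \ref{even}). We get further relations from divisors of degree two on the conic. We prove that there are no others by restricting to the torus and to the Klein four-group. Restriction to tori and finite subgroups is a standard tool for classifying spaces; see for instance \cite{Vez}.
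\end{enumerate}

\begin{remark}
In characteristic zero or large, part (1) for $m=1$ is \cite[Thm. 4.2]{FV}. Under the same hypothesis, the closest earlier result to part (2) is its case $m=2$, $r=\id$, computed with a longer list of relations in \cite{CL1}. The relation of degree four already appears there, and \cite{DL} showed that forms with one double root do not give all the relations. Our proof does not use these results. It shows in particular that the presentation of \cite{FV} is incorrect when $d$ is even, $r$ is odd and $N\geq4$ (Remark \ref{correction}).
\end{remark}

In Section \ref{explicit} we write out the uniform case, and we determine when an odd tame characteristic changes the ring. We do not treat wild covers under constant groups, compactifications, or covers of $\P^n$ for $n\ge2$.

\section{Notations}\label{notations}

We fix $k$, $p$, $r$, $d$ and $n=rd$ as above, and we set $N=\sum n_i$. We write $e_1,\dots,e_m$ for the standard basis of $\Z^m$, and we put $e_0=0$ and $(v)_s=v(v-1)\cdots(v-s+1)$. A conic bundle $\pi:P\to Y$ is a smooth proper morphism with geometric fibers $\P^1$, and $\omega$ is its relative cotangent bundle.

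\begin{definition}\label{def}
An object of $\H=\H(r,d)$ over a $k$-scheme $Y$ consists of a conic bundle $P\to Y$, line bundles $\L_1,\dots,\L_m$ on $P$ of relative degrees $d_1,\dots,d_m$, and sections $f_i$ of $L_i=\bigotimes_j\L_j^{r_{ij}}$ whose zero schemes $D_i$ are \'etale over $Y$ and pairwise disjoint. Morphisms are cartesian diagrams together with isomorphisms of the $\L_j$ preserving the $f_i$.
\end{definition}

The proofs use only this definition, but let us recall how it encodes covers. Let $\Lambda\subset\Q^m$ be the lattice spanned by the rows of $r^{-1}$. It contains $\Z^m$, and we let $\Gamma$ be the diagonalizable group with character group $\Lambda/\Z^m$. Assigning $\L_j$ to the $j$-th row defines line bundles $L^\lambda$ for $\lambda\in\Lambda$, with $L^{e_i}=L_i$. The associated $\Gamma$-cover is
$$X={\rm Spec}_P\bigoplus_{\lambda\in\Lambda\cap[0,1)^m}L^{-\lambda},$$
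where the summands indexed by $\lambda$ and $\mu$ are multiplied by means of $\prod_i f_i^{\lfloor\lambda_i+\mu_i\rfloor}$.

Conversely, take a smooth connected abelian cover of $\P^1_{\bar k}$ of degree invertible in $k$, with $n_i$ branch points of local monodromy $g_i$. View the characters of its group as $\Q/\Z$-valued, and let $\Lambda$ consist of all lifts to $\Q^m$ of the vectors $(\chi(g_i))_i$. By \cite[Thm. 2.1]{Par}, the cover has the above form and determines its building data. The construction works in families, since a tame cover is \'etale locally a disjoint union of Kummer covers. Thus $\H$ is the corresponding Hurwitz stack. Trivial or repeated $g_i$ amount to marking points of $\P^1$. If $p$ divides $\det r$, then $\Gamma$ is not reduced and, as in \cite[Def. 2.4]{AV}, smoothness is required only of the branch divisor.

For example, $r=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ gives the non-uniform triple covers, whose Picard group is computed in \cite[Sec. 6]{AV}. For $N\geq3$, the choice $r=\id$ gives $[\mathcal M_{0,N}/S_{n_1}\times\dots\times S_{n_m}]$.

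Let $G$ be the automorphism group of $(\P^1,\O(d_1),\dots,\O(d_m))$. Then $BG$ is the stack of conic bundles with line bundles of degrees $d_j$. Therefore, as in \cite[Thm. 4.1]{AV},
$$\H=[U/G],\qquad U=W\setminus\Delta,\qquad W=\bigoplus_iH^0(\P^1,L_i),$$
where $\Delta$ is the locus on which $f_1\cdots f_m$ is zero or has a multiple root.

If $d$ is odd, the line bundle $H=\L_1\otimes\omega^{(d_1-1)/2}$ has degree one. We let $c_1,c_2$ be the Chern classes of $V=\pi_*H$, and we write $\L_j=H^{d_j}\otimes\pi^*M_j$. If $d$ is even, we let $c_2,c_3$ be the Chern classes of $\pi_*\omega^{-1}$, and we write $\L_j=\omega^{-d_j/2}\otimes\pi^*M_j$. In both cases $u_j=c_1(M_j)$. For $d$ odd we have $\omega=H^{-2}\otimes\pi^*\det V$, which gives $u_1=-\frac{d_1-1}2c_1$.

\begin{lemma}\label{ChowG}
These classes define a surjection onto $A^*_G$ from the ring
$$R=\begin{cases}
\Z[c_1,c_2,u_2,\dots,u_m]&\text{if $d$ is odd},\\
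\Z[u_1,\dots,u_m,c_2,c_3]/\langle2c_3\rangle&\text{if $d$ is even and $p\ne2$},\\
\Z[u_1,\dots,u_m,c_2]&\text{if $d$ is even and $p=2$}.
\end{cases}$$
It is an isomorphism in the first case, and $c_3=0$ in the last.
\end{lemma}

\begin{proof}
If $d$ is odd, $(V,M_2,\dots,M_m)$ identifies $BG$ with $B(GL_2\times\G^{m-1})$. If $d$ is even, then $G=PGL_2\times\G^m$. We recall the argument of \cite{Pan} and \cite[Sec. 1]{DL}, which works in any characteristic. The group $GL_3$ acts transitively on smooth ternary quadratic forms by $A\cdot q=\det(A)\,q\circ A^{-1}$. The stabilizer of a conic is $\G\times PGL_2$, and $\G$ scales its equation with weight one. So the stabilizer of a form is $PGL_2$, and $A^*_{PGL_2}$ is generated by the Chern classes of $\pi_*\omega^{-1}$.

The first Chern class vanishes because $PGL_2$ has no characters. On the conic the Chern roots are $0,\pm c_1(\omega)$, so $2c_3=-\pi_*(c_1(\omega)\,\pi^*c_3)=0$. If $p=2$, the span of $X^2,Y^2$ is a subrepresentation of $H^0(\omega^{-1})$ with trivial quotient, so $c_3=0$.
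\end{proof}

Our task is to compute the kernel $I$ of the surjection $R\to A^*(\H)$.

\section{First reductions}

\subsection{The universal conic}
Let $T\subset G$ be the maximal torus fixing $0,\infty\in\P^1$. The stabilizer of $\infty$ is an extension of $T$ by $\mathbb G_a$. Hence the universal conics over $BG$ and over $\H$ have Chow rings
$$S:=A^*_T=\Z[\psi,c_1(\L_1),\dots,c_1(\L_m)]\qquad\text{and}\qquad A^*_T(U)=:S/I_T,$$
where $\psi=c_1(\omega)$ and all line bundles are restricted to $\infty$. Put $x_i=c_1(L_i)$. If we write $f_i=f_{i0}z^{n_i}+f_{i1}z^{n_i-1}+\cdots$, the hyperplane $f_{il}=0$ has class $x_i+l\psi$.

Let $\Omega\subset W$ be the open set where $f_1\cdots f_m$ vanishes to order at most one at $\infty$. It contains $U$. Its complement is the union of the linear subspaces $f_{i0}=f_{i1}=0$ and $f_{i0}=f_{j0}=0$. So $A^*_T(\Omega)=S/Q$, where
$$Q=\langle x_i(x_i+\psi),\ x_ix_j\ (i\ne j)\rangle .$$
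Set $y_0=\psi+\sum x_i$, and $y_i=-x_i$ for $i\geq 1$. Then
\begin{equation}\label{y}
\psi=y_0+\dots+y_m,\qquad Q=\langle y_ly_{l'}\ (0\le l<l'\le m)\rangle .
\end{equation}
For $0\le l\le m$, let $\epsilon_l:\Z[\psi,x_1,\dots,x_m]\to\Z[\psi]$ be the homomorphism sending $y_l$ to $\psi$ and the other $y_{l'}$ to zero.

\subsection{Stratifying the discriminant}
For $s\ge1$, let $\P^s$ be the space of nonzero binary forms $g$ of degree $s$ up to scalars. Consider the vector subbundles $Z\subset\P^s\times W$ defined by the following conditions. To each we attach an integer $\kappa$ and a function $C$ of $\nu\in\Z_{\ge0}^m$.
$$
\begin{array}{lllll}
&\text{condition}&\text{range}&\kappa&C(\nu)\\[2pt]
{\rm (a)}& g^2\mid f_i& 2s\le n_i& s&(\nu_i)_{2s}/s!\\
{\rm (b)}& g\mid f_i,\ g\mid f_j\ \ (i\ne j)& s\le n_i,n_j& s&(\nu_i)_s(\nu_j)_s/s!\\
{\rm (c)}& g(X^p,Y^p)\mid f_i& 0<ps\le n_i&(p-1)s& F_s(\nu_i):=(\nu_i)_{ps}/(p^ss!)
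\end{array}
$$
The projection $Z\to W$ is proper and $G$-equivariant, with image in $\Delta$. Let $\zeta(Z)\in S$ be the push-forward of $[Z]$. It has degree $\kappa$, and it is the image of an element of $I$.

\begin{lemma}\label{classes}
The ideal $I_T$ is generated by $Q$ and the classes $\zeta(Z)$, and
\begin{equation}\label{zeta}
\zeta(Z)\equiv\sum_{l=0}^mC(n-e_l)\,y_l^{\kappa}\pmod Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_\Omega$ be the part of $Z$ lying over $\Omega$. On $Z_\Omega$ the form $g$ does not vanish at $\infty$, so we may take it monic in $z$. Thus $Z_\Omega$ is an open subset of a representation of $T$. The coordinates are the coefficients of $g$, of the cofactors, and of the remaining forms. In particular $A^T_*(Z_\Omega)$ is generated over $S$ by the fundamental class.

Take a point of $\Delta\cap\Omega$ over a field $k'$. Then $f_1\cdots f_m$ has a multiple root different from $\infty$; consider its minimal polynomial over $k'$. Either it divides two of the $f_i$, or its square divides one of them, or it is inseparable and hence a polynomial in $z^p$. So $\coprod Z_\Omega\to\Delta\cap\Omega$ is surjective on $k'$-points for every $k'$. Since $T$-torsors over fields are trivial, the same holds for the finite-dimensional approximations of the quotients by $T$. The push-forward on equivariant Chow groups is therefore surjective, and excision gives the first claim.

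To prove (\ref{zeta}), we may replace $T$ by its quotient with characters $\psi,x_1,\dots,x_m$. By (\ref{y}), a class $\zeta$ of degree $\kappa\geq1$ is congruent to $\sum b_ly_l^\kappa$, where $\epsilon_l(\zeta)=b_l\psi^\kappa$. For $l\geq1$ let $\Omega_l\subset\Omega$ be the divisor $f_{l0}=0$, and let $\Omega_0$ be the complement of these divisors. Dividing by leading coefficients gives $\Omega_l\cong\G^m\times\mathbb A(\nu)$, where $\nu=n-e_l$ and $\mathbb A(\nu)$ is the space of $m$-tuples of monic polynomials of degrees $\nu_i$. Hence $[\Omega_l/T]=[\mathbb A(\nu)/\G]$, with weights $1,\dots,\nu_i$ on the $i$-th polynomial, and restriction to $\Omega_l$ is the map $\epsilon_l$.

The function $f_{l0}$ pulls back to a coordinate on $Z_\Omega$. So $\epsilon_l(\zeta(Z))$ is the push-forward of the fundamental class under the multiplication map $\mathbb A'\to\mathbb A(\nu)$, where $\mathbb A'$ is the space of factorizations of the given type into monic polynomials. If $\mathbb A'$ is empty, then $C(\nu)=0$. Otherwise the origin maps to the origin, and pushing forward its class gives
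$$c_{\rm top}(\mathbb A')\cdot\epsilon_l(\zeta(Z))=c_{\rm top}(\mathbb A(\nu)).$$
A monic polynomial of degree $v$ contributes the factor $v!\,\psi^v$ to these top Chern classes, while $g(z^p)$ contributes $p^ss!\,\psi^s$. Their ratio is $C(\nu)\psi^\kappa$.
\end{proof}

\subsection{Computing $I_T$}
For $s=1$, the right side of (\ref{zeta}) in types (a) and (b) is
$$\alpha_i=(n_i-1)(2x_i+n_i\psi),\qquad \beta_{ij}=n_ix_j+n_jx_i+n_in_j\psi .$$
Let $I_0=Q+\langle\alpha_i,\beta_{ij}\rangle\subset I_T$. Let $\gamma(\nu)$ be the greatest common divisor of all the integers $\nu_i(\nu_i-1)$ and $\nu_i\nu_j$ with $i\ne j$. Multiplying (\ref{zeta}) by $y_l$, or applying $\epsilon_l$ to it, we get
\begin{equation}\label{gamma}
\gamma(n-e_l)\,y_l^2\in I_0,\qquad \epsilon_l(\alpha_i),\ \epsilon_l(\beta_{ij})\in\langle\gamma(n-e_l)\,\psi\rangle .
\end{equation}

\begin{proposition}\label{IT}
Put $\delta=\psi^2$ in {\rm(\ref{phi})}. Then $I_T$ is generated by $I_0$, the $\varphi_{i,s}$ and, if $p=2$, the $\alpha_i/2$. If $p>0$, then after inverting $p$ each $\varphi_{i,s}$ is a multiple of $(n_i)_3\,\delta$, which lies in $I_0$.
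\end{proposition}

\begin{proof}
For $s\ge2$, the integers $C(\nu)$ of types (a) and (b) are
$$\nu_i(\nu_i-1)\frac{(\nu_i-2)_{2s-2}}{s!}\qquad\text{and}\qquad(\nu_i)_s\binom{\nu_j}{s}.$$
Both are multiples of $\nu_i(\nu_i-1)$. By (\ref{zeta}) and (\ref{gamma}), the corresponding classes lie in $I_0$. Hence
\begin{equation}\label{Phi0}
I_T=I_0+\langle\Phi_{i,s}\rangle,
\end{equation}
where $\Phi_{i,s}$ are the classes of type (c). With $F_0=1$, we have
$$F_s(v)-F_s(v-1)=F_{s-1}(v-1)\,(v-ps+p-1)_{p-1}.$$
So (\ref{zeta}) reads, with $\kappa=(p-1)s$,
\begin{equation}\label{Phi}
\Phi_{i,s}\equiv F_s(n_i)\psi^\kappa-F_{s-1}(n_i-1)\,(n_i-ps+p-1)_{p-1}\,y_i^\kappa\pmod Q .
\end{equation}
If $s\ge2$, the last term is a multiple of $F_{s-1}(n_i-1)y_i^{\kappa-p+2}\equiv y_i\Phi_{i,s-1}$. If $s=1$ and $p\geq3$, it is a multiple of $(n_i-1)(n_i-2)y_i^2\in I_0$. By induction on $s$, we may replace $\Phi_{i,s}$ by $F_s(n_i)\psi^\kappa$ in (\ref{Phi0}) whenever $\kappa\ge2$. The only other case is $p=2$, $s=1$, where $\Phi_{i,1}=\alpha_i/2$.

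Each $\gamma(n-e_l)$ divides $(n_i)_3$, so $(n_i)_3\psi^2\in I_0$. For $\kappa\ge2$ we have
$$F_s(n_i)=(n_i)_3\cdot\frac{(n_i-3)_{ps-3}}{p^s\,s!},$$
and the fraction lies in $\Z[1/p]$. Indeed $ps-3\ge s$, except for $(p,s)=(3,1),(2,2)$, where $s!$ is a unit in $\Z[1/p]$. This proves the last claim.

It remains to discard $F_s(n_i)\psi^s$ when $p=2$ and $s\ge3$ is odd. Modulo $I_0$ it is killed by a power of $2$. Modulo $\varphi_{i,s-1}$ it is killed by $s$, because $sF_s(v)=\binom{v-2s+2}2F_{s-1}(v)$. So it is redundant.
\end{proof}

\section{$d$ odd}\label{odd}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $h=c_1(H)$. The universal conic is a projective bundle, so $S=R\oplus Rh$ and $I_T=I\oplus Ih$. Hence $I$ is generated by the coefficients, in the basis $1,h$, of any set of generators of $I_T$. We have
$$h^2=c_1h-c_2,\qquad\psi=c_1-2h,\qquad x_i=t_i+n_ih .$$
It follows that $\psi^2=c_1^2-4c_2$ and
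\begin{align*}
\alpha_i&=(n_i-1)(2t_i+n_ic_1), & x_i(x_i+\psi)&=t_i(t_i+c_1)-n_i(n_i-2)c_2+\alpha_ih,\\
\beta_{ij}&=n_it_j+n_jt_i+n_in_jc_1,& x_ix_j&=t_it_j-n_in_jc_2+\beta_{ij}h .
\end{align*}
Now apply Proposition \ref{IT}.
\end{proof}

\section{$d$ even}\label{even}

Throughout this section $d$ is even, and $J\subset R$ is the ideal given in Theorem \ref{main}(2) or (3).

An object of $\H(r,d)$ is an object of $\H(\id,n)$ together with line bundles $M_j$ on the base and isomorphisms $\pi_*(L_i\otimes\omega^{a_i})\cong\bigotimes_jM_j^{r_{ij}}$. So $\H(r,d)$ is a $\G^m$-torsor over $\H(\id,n)\times B\G^m$. As in \cite[Prop. 3.5]{CL1}, this gives
$$A^*(\H(r,d))=A^*(\H(\id,n))[u_1,\dots,u_m]\Big/\Big\langle t_i-\sum_j r_{ij}u_j\Big\rangle .$$
We may therefore assume that $r=\id$ and $t_i=u_i$. We prove that $I=J$, first over $\Z[1/2]$ and then over $\Z_{(2)}$.

\subsection{Inverting $2$}\label{invert}
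The map $\pi^*:R\to S$ sends $c_2$ to $-\psi^2$ and $c_3$ to $0$. The ring $S$ is free over $R'=\Z[t_1,\dots,t_m,c_2]$ with basis $1,\psi$. Since $x_i=t_i-a_i\psi$, we have
\begin{equation}\label{coeff}
\begin{aligned}
\alpha_i&=2(n_i-1)t_i,&\qquad x_i(x_i+\psi)&=q_i-(n_i-1)t_i\psi,\\
\beta_{ij}&=2(a_it_j+a_jt_i),& x_ix_j&=q_{ij}-(a_it_j+a_jt_i)\psi .
\end{aligned}
\end{equation}
Let $I'\subset R'$ be the ideal generated by $(n_i-1)t_i$, $q_i$, $a_it_j+a_jt_i$, $q_{ij}$ and the $\varphi_{i,s}$. Proposition \ref{IT} gives $\pi^*I\subset I_T\subset I'\oplus I'\psi$. On the other hand $\pi_*1=0$ and $\pi_*\psi=-2$. So if $b+b'\psi\in I_T$ with $b,b'\in R'$, then $2b,2b'\in I$. Hence $2I'\subset I$ and $I[1/2]=I'[1/2]$. Comparing generators shows that $J[1/2]=I'[1/2]$ as well.

For the rest of the section all rings are localized at $2$. Both $I$ and $J$ then contain
\begin{equation}\label{basic}
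2t_i,\qquad 2a_i(a_i-1)c_2,\qquad 2a_ia_jc_2\quad(i\ne j).
\end{equation}

\subsection{Relations from divisors of degree two}

\begin{lemma}\label{two}
In every characteristic, $I$ contains the classes
$$t_i\theta(t_i),\qquad t_it_j+a_jt_i^2+a_it_j^2+a_ia_j(a_i+a_j-1)c_2,\qquad t_it_j(t_i+t_j)+a_ia_jc_3,$$
where $j\ne i$. It also contains $\theta(t_i)$ if $a_i=1$.
\end{lemma}

\begin{proof}
If $a_i=1$, then $\theta(t_i)$ is the top Chern class of $\pi_*L_i$, which has the nowhere vanishing section $f_i$.

Let $\mathcal E\to\H$ be the bundle of lines in $\pi_*\omega^{-1}$. It parametrizes divisors $E$ of degree two on the conic, and $A^*(\mathcal E)=A^*(\H)[\xi]/\langle\theta(\xi)\rangle$, where $\xi=c_1(\O(1))$. For a vector bundle $L$ on the conic, let $L^{[2]}$ be the bundle on $\mathcal E$ with fibers $H^0(E,L|_E)$. If $L=\omega^{-a}\otimes\pi^*M$ for a line bundle $M$ with $c_1(M)=t$, we claim that
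$$c_2(L^{[2]})=\eta(t,a):=t^2+(2a-1)t\xi+a(2a-1)\xi^2+a^2c_2 .$$
Indeed, $(\omega^{-a})^{[2]}$ is already defined over $BPGL_2$. Its first Chern class is thus a multiple of $\xi$, and its second is a combination of $\xi^2$ and $c_2$. We find the coefficients at two torus fixed points, where $c_2=-\psi^2$. At $E=2\infty$ we have $\xi=-\psi$, and the weights are $-a\psi$ and $(1-a)\psi$. At $E=0+\infty$ we have $\xi=0$, and the weights are $\pm a\psi$. This gives the claim.

Using $\theta(\xi)=0$ and $2t=2t'=2c_3=0$, we compute
\begin{align*}
\eta(t,a)\,\eta(t',b)={}&\big[tt'+bt^2+at'^2+ab(a+b-1)c_2\big]\xi^2+\big[tt'(t+t')+ab\,c_3\big]\xi\\
&+(t^2+a^2c_2)(t'^2+b^2c_2)+(bt+at')c_3 .
\end{align*}
The pair $(f_i,f_j)$ is a nowhere vanishing section of $L_i^{[2]}\oplus L_j^{[2]}$. So $\eta(t_i,a_i)\eta(t_j,a_j)=0$, and the coefficients of $\xi^2$ and $\xi$ give the second and third classes.

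Similarly, the first jet of $f_i$ is a nowhere vanishing section of an extension of $L_i^{[2]}$ by $(L_i\otimes\omega)^{[2]}$. So $\eta(t_i,a_i)\eta(t_i,a_i-1)=0$. Its constant term is $t_i\theta(t_i)+a_i^2(a_i-1)^2c_2^2$, and the last summand lies in $I$ by (\ref{basic}).
\end{proof}

\subsection{Localizing at $2$ when $p\ne2$}
The ideal $J$ is generated by (\ref{basic}) and the classes of Lemma \ref{two}. Indeed, modulo (\ref{basic}), each generator listed in Theorem \ref{main}(2) is zero or equals one of these classes. In particular $\varphi_{i,s}$ is zero, being a multiple of $(n_i)_3c_2$. Hence $J\subset I$.

Number the indices so that $a_i$ is odd exactly for $i\le m'$. By Proposition \ref{IT} we have $I_T=I_0$ at the prime $2$. So, by (\ref{gamma}), the maps $\epsilon_l$ induce homomorphisms
\begin{equation}\label{test}
A^*(\H)\longrightarrow\Z_{(2)}[\psi]/\langle\gamma(n-e_l)\psi\rangle,\qquad (t_1,\dots,t_m)\mapsto(a-e_l)\psi,\quad c_2\mapsto-\psi^2,
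\end{equation}
where $a=(a_1,\dots,a_m)$. All the integers $\gamma(n-e_l)$ are even.

\begin{lemma}\label{divisible}
The map $R/J\to A^*(\H)$ is injective on $2(R/J)$.
\end{lemma}

\begin{proof}
Since $2t_i=2c_3=0$, a homogeneous element of positive degree of $2(R/J)$ has the form $bc_2^e$ with $b\in\Z_{(2)}$. Let $\mathfrak a\subset\Z_{(2)}$ be the ideal generated by the $2a_i(a_i-1)$ and the $2a_ia_j$. We have
$$\mathfrak a=\begin{cases}
\langle 2a_1,\dots,2a_m\rangle=\langle\gamma(n)\rangle&\text{if }m'=0,\\
\langle 2(a_1-1),2a_2,\dots,2a_m\rangle=\langle\gamma(n-e_1)\rangle&\text{if }m'=1,\\
\langle2\rangle=\langle\gamma(n)\rangle&\text{if }m'\ge2.
\end{cases}$$
If $bc_2^e\in I$, then (\ref{test}) gives $b\in\mathfrak a$. So $bc_2^e\in J$ by (\ref{basic}).
\end{proof}

\begin{lemma}\label{mod2}
The map $\bar A:=(R/J)\otimes\F_2\to A^*(\H)\otimes\F_2$ is injective.
\end{lemma}

\begin{proof}
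For $i\ne j$, the following relations hold in $\bar A$:
\begin{equation}\label{rel2}
t_it_j+a_jt_i^2+a_it_j^2=a_ia_jc_2,\qquad t_it_j(t_i+t_j)=a_ia_jc_3 .
\end{equation}

We first construct more homomorphisms out of $A^*(\H)$. Let $K=\{z\mapsto\pm z^{\pm1}\}$ be the Klein group over $\bar k$. The sections $z\partial_z$ and $(z^2\pm1)\partial_z$ of $\omega^{-1}$ are eigenvectors for its three nontrivial characters. Let $v_1,v_2$ and $v_3=v_1+v_2$ be the classes of these characters in $A^*(BK)\otimes\F_2=\F_2[v_1,v_2]$. The three sections cut out the three orbits $E_1,E_2,E_3$ of length two. Every other orbit has length four and is cut out by an invariant section of $\omega^{-2}$, namely a combination of their squares.

Assign some of the $E_\sigma$ to the divisors $D_i$, so that the number assigned to $D_i$ is at most $a_i$ and has the parity of $a_i$. Complete the $D_i$ with distinct orbits of length four. This defines a map $BK\to\H$, under which
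\begin{equation}\label{klein}
t_i\mapsto\sum_{E_\sigma\subset D_i}v_\sigma,\qquad c_2\mapsto v_1^2+v_1v_2+v_2^2,\qquad c_3\mapsto v_1v_2v_3 .
\end{equation}
This homomorphism is injective on $\F_2[c_2,c_3]$. We show that an element of $\bar A$ killed by all the maps (\ref{klein}), and by the reductions modulo $2$ of the maps (\ref{test}), is zero.

\emph{Case $m'\le1$.} By (\ref{rel2}), we have $t_jt_{j'}=0$ and $t_1t_j=a_1t_j^2$ for distinct $j,j'\ge2$. Using $t_i\theta(t_i)=0$, every element can be written as
$$\rho_1(t_1)+\sum_{j\ge2}t_j\rho_j(t_j),$$
where the $\rho_i$ are polynomials over $\F_2[c_2,c_3]$ with $\deg\rho_1\le3$ and $\deg\rho_j\le2$. If $a_1=1$, we can take $\deg\rho_1\le2$.

Assign orbits $E_\sigma$ only to $D_1$. Then $t_j\mapsto0$ for $j\ge2$, while $t_1$ can be sent to each $v_\sigma$, and also to $0$ unless $a_1=1$. So $\rho_1$ has more roots than its degree in the domain $\F_2[v_1,v_2]$, and $\rho_1=0$. Next assign two orbits to $D_j$, and the third to $D_1$ if $a_1$ is odd. This shows that $v_1,v_2,v_3$ are roots of $\rho_j$, so $\rho_j=0$.

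\emph{Case $m'\ge2$.} The relations (\ref{rel2}) for the pair $\{1,2\}$ express $c_2$ and $c_3$ in terms of $t_1,t_2$. The other pairs then give $\binom m2-1$ quadrics in $t_1,\dots,t_m$. They are linearly independent, since each contains its own monomial $t_it_j$. If $\mathfrak q$ is the ideal they generate, $\bar A$ is a quotient of $\F_2[t_1,\dots,t_m]/\mathfrak q$.

Modulo $2$, the maps (\ref{test}) evaluate forms at the points $w_l=a+e_l\in\F_2^m$, for $0\le l\le m$. These $m+1$ points span $\F_2^m$. Their only linear relation is $w_0+\dots+w_{m'}=0$ if $m'$ is even, and $w_1+\dots+w_{m'}=0$ if $m'$ is odd. Put $b=2\lfloor m'/2\rfloor$. In suitable coordinates $z_1,\dots,z_m$, the points are the $m$ basis vectors and the sum of the first $b$ of them. The quadrics vanishing at these points form a space of dimension $\binom m2-1$, so they are exactly the quadrics in $\mathfrak q$. Thus $\mathfrak q$ is generated by
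$$z_iz_j\quad(i<j,\ j>b)\qquad\text{and}\qquad z_iz_j-z_1z_2\quad(i<j\le b).$$

Suppose $b\ge4$. Modulo $\mathfrak q$, a monomial of degree $e\ge2$ is zero, a pure power $z_i^e$, or equal to $z_1^{e-1}z_2$. To see this, note that for $1<c\le b$ we can choose $c'\le b$ different from $1$ and $c$, and then $z_1z_2z_c\equiv z_1z_{c'}z_c\equiv z_1^2z_2$. The value vectors of these $m+1$ monomials at the $m+1$ points are linearly independent. Linear forms are also detected, because the points span.

Suppose $b=2$, so that $m'$ is $2$ or $3$. Then $\F_2[z_1,\dots,z_m]/\mathfrak q$ is spanned by $\F_2[z_1,z_2]$ and the powers of the $z_j$ with $j\geq3$. Assign $E_i$ to $D_i$ for $i\le m'$. The resulting map (\ref{klein}) is the restriction of polynomials to the plane containing the three dependent points. So it is injective on $\F_2[z_1,z_2]$ and kills the other $z_j$. The powers of $z_j$ are then detected at the $j$-th basis vector.
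\end{proof}

By Lemma \ref{mod2}, the ideal $I/J$ is contained in $2(R/J)$. By Lemma \ref{divisible} it is zero.

\subsection{Localizing at $2$ when $p=2$}
Here $R=R'\subset S$ and $J=I'$. We claim that $I_T=IS$. By (\ref{Phi0}), and since the $\Phi_{i,s}$ lie in $I$, it is enough to show that $I_0\subset IS$. By (\ref{coeff}), this holds if $I$ contains $t_i$, $a_i(a_i-1)c_2$ and $a_ia_jc_2$.

First, $\Phi_{i,1}=(n_i-1)t_i$, so $t_i\in I$. Next suppose $a_i\ge2$. Formula (\ref{Phi}), applied to the single form $f_i$, gives
$$\Phi_{i,2}\equiv(n_i-1)(n_i-3)\left[\binom{a_i}2\psi^2-(a_i-1)x_i^2\right]\pmod{x_i(x_i+\psi)}.$$
Modulo $t_i$ we have $x_i=-a_i\psi$, so $\Phi_{i,2}$ becomes an odd multiple of $\binom{a_i}2c_2$. Hence $\binom{a_i}2c_2\in I$, and this is trivially true for $a_i=1$ too. In particular $a_ia_jc_2\in I$ if $a_i$ or $a_j$ is even. If both are odd, the second class of Lemma \ref{two} gives $c_2\in I$. This proves the claim.

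Therefore $I$ is generated by the coefficients, in the basis $1,\psi$, of the generators of $I_T$ given in Proposition \ref{IT}. By (\ref{coeff}), this means that $I=I'$.

\subsection{Conclusion}
In every characteristic, $I$ and $J$ agree over $\Z[1/2]$ and over $\Z_{(2)}$. Hence $I=J$, which proves parts (2) and (3) of Theorem \ref{main}. \qed

\section{Some explicit computations}\label{explicit}

\subsection{Uniform covers}
For $m=1$, writing $\varphi_s=\varphi_{1,s}$ and $u=u_1$, Theorem \ref{main} takes the following form.

\begin{corollary}\label{uniform}
Let $N=rd\ge3$. If $p\neq 2$ and $d$ is odd, then
$$A^*(\HH)=\frac{\Z[c_1,c_2]}{\big\langle r(N-1)c_1,\ \frac{(N-r)(N-r-2)}4c_1^2-N(N-2)c_2,\ \varphi_s\big\rangle}.$$
If $p\neq2$ and $d$ is even, then
$$A^*(\HH)=\frac{\Z[u,c_2,c_3]}{\big\langle 2c_3,\ 2r(N-1)u,\ 2r^2u^2-\frac{N(N-2)}2c_2,\ r(N-1)u\,\theta(ru),\ \varphi_s\big\rangle}.$$
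If $p=2$ and $d$ is odd, the first formula holds with $r(N-1)c_1$ replaced by its half. If $p=2$ and $d$ is even, the ring is $\Z[u,c_2]/\langle r(N-1)u,\ r^2u^2-\frac{N(N-2)}4c_2,\ \varphi_s\rangle$.
\end{corollary}

\begin{remark}\label{correction}
Let $d$ be even, $N\geq 4$, and $p=0$ or $p>N$. If $r$ is even, the relation $r(N-1)u\,\theta(ru)$ follows from the first two, and we recover the formula of \cite[Thm. 5.9]{FV}. If $r$ is odd, this relation reduces modulo $2$ to $u^4+c_2u^2+c_3u$. The ideal given in \cite{FV} is generated modulo $2$ by one polynomial of degree $N+1\ge5$, so it is too small. The same applies to the case $r=1$ as stated in \cite[Thm. 1.2]{EH}.
\end{remark}

\subsection{Dependence on the characteristic}

\begin{corollary}
Assume that $N\ge3$ and that $p$ is an odd prime not dividing $\det r$. Let $\bar n_i\in\{0,\dots,p-1\}$ be the residue of $n_i$. The presentation of $A^*(\H(r,d))$ valid in characteristic zero holds in characteristic $p$ if and only if $\bar n_1+\dots+\bar n_m\ge3$.
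\end{corollary}

\begin{proof}
We must decide whether the $\varphi_{i,s}$ follow from the other relations. By Proposition \ref{IT} and Sections \ref{odd} and \ref{even}, they do at all primes other than $p$. After localizing at $p$, the ring $S=\Z_{(p)}[\psi,x_1,\dots,x_m]$ is free over $R$, and the other relations generate $I_0$ in $S$. So the question is whether all the $\varphi_{i,s}$ lie in $I_0$.

Now $p$ divides $\gamma(\nu)$ exactly when $\nu\equiv e_{l'}\pmod p$ for some $0\le l'\le m$. Hence $p$ divides some $\gamma(n-e_l)$ exactly when $\sum\bar n_i\le2$. If it divides none, then $\psi^2\in I_0$ by (\ref{gamma}), and the $\varphi_{i,s}$ are redundant.

If $p$ divides $\gamma(n-e_l)$, then $\epsilon_l$ induces a map $S/I_0\to\F_p[\psi]$. Since $N\ge3$, some $n_i$ is at least $p$. For $s=\lfloor n_i/p\rfloor$, the multiples of $p$ among the factors of $(n_i)_{ps}$ are $p,2p,\dots,sp$. So $F_s(n_i)$ is prime to $p$, and $\varphi_{i,s}$ has nonzero image.
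\end{proof}

\end{document}
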